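\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{On the $\ell$-class groups in multiple split prime towers of imaginary quadratic fields}
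\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the analogue of Friedman's theorem for abelian extensions of any imaginary quadratic field: for every prime $\ell$, the $\ell$-rank of the class group is bounded in a compositum of split prime $\Z_p$-extensions attached to $s$ distinct primes $p$. We also show that only $O(X^{1/2}(\log X)^{s-1})$ primes up to $X$ divide a class number in such a tower.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020): 11R23, 11R29, 11G16, 11G15}}

\medskip
\noindent{\small\textbf{Key words: Elliptic units, ideal class groups, logarithmic derivatives, Washington's theorem, Iwasawa theory}}

\section{Introduction}

Throughout, $k$ is an imaginary quadratic subfield of $\C$ and $K$ is a finite abelian extension of $k$. Choose $s\geq1$ distinct prime numbers $p_1,\ldots,p_s$ that split in $k$, and one prime ideal $\fp_i$ of $k$ above each $p_i$. Let $k_i$ be the $\Z_{p_i}$-extension of $k$ ramified only at $\fp_i$, and put
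\[K_\infty:=Kk_1\cdots k_s.\]
The group $\Gal(K_\infty/K)$ is isomorphic to $\Z_{p_1}\times\cdots\times\Z_{p_s}$. So for each product $N$ of powers of the $p_i$ there is exactly one field $K_N\subset K_\infty$ of degree $N$ over $K$. We study the $\ell$-adic valuation $v_\ell$ of the class number $h(K_N)$, where $\ell$ is any prime. Over $\Q$ the answer is classical.

\begin{theo}[Washington \cite{Wa} for $s=1$, $\ell\neq p_1$; Friedman \cite{Fr} in general]\label{WF}
Let $F$ be a finite abelian extension of $\Q$, and let $F_N$ be the layer of degree $N$ of its cyclotomic $\Z_{p_1}\times\cdots\times\Z_{p_s}$-extension. For every prime $\ell$ there are integers $\lambda$ and $\nu$ such that $v_\ell(h(F_N))=\lambda v_\ell(N)+\nu$ for all sufficiently divisible $N$.
\end{theo}

\noindent Sinnott's proof \cite{Si87} of Washington's theorem has two steps:\par
1) Averaging a character sum over its conjugates under Frobenius, which shortens it.\par
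2) An independence theorem for rational functions composed with $p$-adic powers, as in \cite{Si84}.\\
Gillard \cite{Gi} and Schneps \cite{Sc} carried the independence theorem of \cite{Si84} over to elliptic curves, in order to prove that the $\mu$-invariant of a split prime $\Z_p$-extension vanishes. For $\ell\neq p$, Lamplugh \cite{La} obtained an elliptic analogue of Washington's theorem when $s=1$, $k$ has class number one and $\ell$ also splits in $k$, under some further conditions. To our knowledge, the analogue of Theorem \ref{WF} has remained open for every $s\geq2$. We establish it with no condition on $k$, $K$, $\ell$ or the split primes $p_i$.

\begin{theo}\label{friedman}
For every prime $\ell$ there are integers $\lambda$, $\nu$ and $N_0$ such that
\[v_\ell(h(K_N))=\lambda v_\ell(N)+\nu\qquad\text{whenever } N_0\mid N.\]
The $\ell$-rank of the class group of $K_N$ is bounded. If $\ell\notin\{p_1,\ldots,p_s\}$, then $v_\ell(h(K_N))$ is bounded.
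\end{theo}

No other set of ramified primes has this property for all $K$ and $\ell$.

\begin{theo}\label{classif}
Let $\Sigma$ be a finite set of prime ideals of $k$, and let $k_\Sigma$ be the maximal abelian extension of $k$ unramified outside $\Sigma$. The following are equivalent.
\begin{enumerate}
\item For every finite abelian extension $K/k$ and every prime $\ell$, the class groups of the finite subextensions of $Kk_\Sigma/k$ have bounded $\ell$-rank.
\item There is no prime number all of whose prime divisors in $k$ lie in $\Sigma$.
\end{enumerate}
\end{theo}

One may also let $\ell$ vary. Horie \cite{Ho} showed for cyclotomic towers that the primes dividing one of the class numbers have density zero. In our towers we obtain a power saving.

\begin{theo}\label{count}
The number of primes $\ell\leq X$ that divide $h(K_N)$ for at least one $N$ is $O\bigl(X^{1/2}(\log X)^{s-1}\bigr)$.
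\end{theo}

These results come from one statement, uniform in $\ell$. Let $A(F)$ be the $\ell$-part of the class group of a number field $F\supset k$. For a prime $\fl\mid\ell$ of $k$, let $X_\fl(F)$ be the Galois group of the maximal abelian pro-$\ell$ extension of $F$ unramified outside $\fl$. Let $\tilde k$ be the $\Z_\ell^2$-extension of $k$.

\begin{theo}\label{main}
There is a constant $C$, depending only on $K/k$ and $\fp_1,\ldots,\fp_s$, with the following property. Let $\ell$ be any prime, and let $\chi:\Gal(K_\infty/k)\to\Fl^\times$ be a character of order greater than $\ell^C$. Then for every finite extension $F$ of k inside $K_\infty\tilde k$, the character $\chi$ is not a composition factor of $A(F)\otimes\Fl$. If $\ell$ splits in $k$, it is not a composition factor of $X_\fl(F)\otimes\Fl$ either.
\end{theo}

We follow Sinnott's two steps, and we compare polar divisors as Gillard does. Three points give the generality above. First, we work with elliptic units modulo $\ell$-th powers rather than with $\ell$-adic $L$ functions. We detect them by logarithmic derivatives in the manner of Kummer and Coates--Wiles \cite{CW}, so the decomposition of $\ell$ in $k$ is irrelevant. Second, we move the torsion points only at the one prime $\fp_i$ that contributes most to the conductor. The other primes enter through translations, which do not change degrees. Third, we prove the independence theorem by the geometry of numbers, with a bound polynomial in the degree (Proposition \ref{indep}). For an effective form of Sinnott's method on the multiplicative group, see \cite{An}. To include $\ell=2$ and $\ell=3$ we use Robert's functions themselves, not their twelfth powers, as Oukhaba and Vigui\'e do in \cite{OV}.

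Among related works, Kundu and Lei \cite{KL} consider anticyclotomic $\Z_p$-extensions when $k$ has class number one and both primes split. Tanaka \cite{Ta} has recently extended Lamplugh's non-vanishing theorem for $L$-values to all critical weights. Our method does not treat the cyclotomic $\Z_p$-extension of $K$, and it would be interesting to know whether Washington's theorem always holds there.

\section{Notations and conventions}\label{notation}

We write $\OO$, $h$, $\mu_k$ and $w$ for the ring of integers of $k$, its class number, its group of roots of unity and the order of that group. The ray class field modulo $\fm$ is $k(\fm)$, and $\sigma_\fb$ is the Artin symbol of an ideal $\fb$. We put $S:=\{\fp_1,\ldots,\fp_s\}$ and $\GG:=\Gal(K_\infty/k)$. For $\fp\in S$ above $p$ we identify $k_\fp$ with $\Q_p$. \emph{All constants, including those implied by $\ll$, depend only on $K/k$ and $S$, and never on $\ell$.}

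A character $\chi$ of $\GG$ is always of finite order and has open kernel. We denote by $k_\chi$ the fixed field of the kernel and by $\ff_\chi$ the conductor. If $\chi$ has values in $\Fl^\times$, its order is prime to $\ell$, so primes above $\ell$ divide $\ff_\chi$ at most once. We say that such a $\chi$ \emph{occurs} in a $\Gal(F/k)$-module $B$ if $k_\chi\subset F$ and $\chi$ is a composition factor of $B\otimes\Fl$.

Fix a set $\RR$ of representatives of the ideal classes of $k$. We take them to be fractional ideals containing $\OO$ and prime to $S$, with $\OO\in\RR$. Put $\kappa:=2hw\prod_i(p_i-1)$. For a fractional ideal $\fb$, write $\fb^h=\beta\OO$ and set
\[\br{\fb}:=\beta^{\kappa/h}\in k^\times .\]
This defines a homomorphism, and
\begin{equation}\label{bracket}
\br{\fb}\OO=\fb^\kappa,\qquad \br{x\OO}=x^\kappa,\qquad \br{\fb}\in1+2p\Z_p\ \text{ if $\fb$ is prime to $\fp\in S$.}
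\end{equation}

\begin{lm}\label{char}
Let $\chi$ be a character of $\GG$ of order $d$.
\begin{enumerate}
\item $d$ divides $[K:k](p_1\cdots p_s)^n$ for some $n$. The number of cyclic subextensions of $K_\infty/k$ of degree $d$ is $\ll1$.
\item $\NN\ff_\chi\ll d$, and the part of $\ff_\chi$ prime to $S$ divides the conductor of $K/k$.
\item There is a constant $c_1$ such that $d\leq(\NN\fq)^{c_1}$ whenever $\chi$ is trivial on the decomposition group of a prime $\fq$.
\end{enumerate}
\end{lm}

\begin{proof}
As $\GG$ is a closed subgroup of $\Gal(K/k)\times\prod\Gal(k_i/k)$, we can write $\chi=\chi_0\chi_1\cdots\chi_s$ accordingly. The orders $p_i^{a_i}$ of $\chi_1,\ldots,\chi_s$ are pairwise coprime, so their product divides $d[K:k]$. Hence there are $\ll d$ characters of order $d$. Also $d$ divides $[K:k]\prod p_i^{a_i}$, so a cyclic group of order $d$ has $\gg d$ faithful characters. This gives 1. The conductor of $\chi_i$ divides $\fp_i^{a_i+2}$, which gives 2.

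In 3, each $\chi_i':=\chi_i^{[K:k]}$ with $i\geq1$ is trivial on the decomposition group. If $\fq=\fp_i$, then $\chi_i'$ is unramified and its order is at most $h$. Otherwise let $b$ be the $\fp_i$-adic valuation of $\br{\fq}-1\neq0$. By (\ref{bracket}), the element $\br{\fq}$ generates $1+p_i^b\Z_{p_i}$ topologically. So the conductor of $\chi'_i$ divides $\fp_i^b$, and its order is at most $hp_i^b\leq4h(\NN\fq)^\kappa$.
\end{proof}

Let $e$ be the order of $(\Z/4[K:k]p_1\cdots p_s\Z)^\times$. It is even. If $d$ is the order of a character $\GG\to\Fl^\times$, we put
\[d_0:=\gcd(d,\ell^e-1).\]
Every prime factor of $d$ divides $\ell^e-1$, and so does $8$ if $d$ is even. Looking at each prime factor of $d$ separately, we see that
\begin{equation}\label{frob}
\ell^e\ \text{generates the subgroup}\ \{1+d_0b\ :\ b\bmod d/d_0\}\ \text{of}\ (\Z/d\Z)^\times .
\end{equation}

\section{Robert's functions and their reduction}\label{robert}

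Let $\fa$ be a prime ideal of $\OO$ not dividing $6$. For a lattice $L\subset\C$ stable under $\OO$, consider Robert's function $\psi(z;L,\fa^{-1}L)$, which we abbreviate to
\begin{equation}\label{deftheta}
\theta(z,L):=\delta(L,\fa^{-1}L)\prod_\rho\bigl(\wp_L(z)-\wp_L(\rho)\bigr)^{-1}.
\end{equation}
Here $\rho$ runs through the non-zero elements of $\fa^{-1}L/L$ up to sign, and $\delta(L,\fa^{-1}L)$ is the twelfth root of $\Delta(L)^{\NN\fa}/\Delta(\fa^{-1}L)$ constructed in \cite{Ro92}. We need the following known properties. They are found in \cite{Ro90}, \cite[Chapter II, \S2]{dS} and \cite[\S15]{Ka}.
\begin{itemize}
\item[R1.] $\theta(\gamma z,\gamma L)=\theta(z,L)$ for $\gamma\in\C^\times$.
\item[R2.] $\theta(z,\fb^{-1}L)=\prod_{v\in\fb^{-1}L/L}\theta(z+v,L)$ for an integral ideal $\fb$ prime to $\fa$.
\item[R3.] Let $z\neq0$ be a torsion point of $\C/L$ whose annihilator $\fm$ is prime to $\fa$. Then $\theta(z,L)\in k(\fm)^\times$, and it is a unit if $\fm$ has two distinct prime factors. For $\fb$ integral and prime to $\fa\fm$, we have $\theta(z,L)^{\sigma_\fb}=\theta(z,\fb^{-1}L)$.
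\item[R4.] (Kronecker's limit formula.) Let $\fm$ be prime to $\fa$ and such that $\mu_k$ injects into $(\OO/\fm)^\times$. For a complex character $\xi$ of $\Gal(k(\fm)/k)$,
\[\sum_\sigma\xi(\sigma)\log|\theta(1,\fm)^\sigma|^2=-\bigl(\NN\fa-\xi(\sigma_\fa)^{-1}\bigr)L_\fm'(0,\xi),\]
where $L_\fm$ is the Hecke $L$ function with the Euler factors at $\fm$ removed.
\end{itemize}

Now let $\ell$ be a prime number prime to $\fa$, let $\fl$ be a prime of $k$ above $\ell$, and put $q:=\NN\fl$. Choose $\pi\in\fl\setminus\fl^2$ and an embedding of $\overline{\Q}$ into $\overline{k}_\fl$ over $k$. Let $W$ be the completed ring of integers of the maximal unramified extension of $k_\fl$, with residue field $\Fl$ and Frobenius automorphism $\Phi$ over $k_\fl$. The fraction field of $W$ has a unique extension of degree $q-1$. Its ring of integers is
\[W':=W[\varpi],\qquad\varpi^{q-1}=-\pi .\]

Take an ideal $\fg$ prime to $\ell$ such that $\mu_k$ injects into $(\OO/\fg)^\times$. By \cite[Chapter II, \S1.4]{dS}, there is an elliptic curve over $k(\fg)$ with complex multiplication by $\OO$ and good reduction outside $\fg$. Its conjugates represent all the ideal classes. So for each $L\in\RR$ we may identify $\C/L$ with the complex points of a curve $E_L$ over $k(\fg)$ having good reduction over $W$. A bar denotes reduction to $\Fl$.

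Multiplication by an element of $\OO\setminus\fl$ is \'etale on $E_L$ over $W$. Hence the torsion points with annihilator prime to $\fl$ are rational over $W$ and have distinct reductions. We call such a point \emph{regular} if it is non-zero and its annihilator is also prime to $\fa$. We write $[X]$ for the point of the formal group of $E_L$ with parameter $X$.

\begin{lm}\label{reduction}
Let $L\in\RR$.
\begin{enumerate}
\item The function $\theta(\cdot,L)$ reduces to a function $\bar\theta$ on $\bar E_L$ with divisor $\NN\fa\,(0)-\sum_{\rho\in\bar E_L[\fa]}(\rho)$. For every regular point $z$, we have $\theta(z+[X],L)\in W[[X]]^\times$.
\item The $q-1$ non-zero points of $E_L[\fl]$ lie in the formal group and are conjugate over $W$. Their parameters are uniformizers of $W'$.
\end{enumerate}
\end{lm}

\begin{proof}
For 1 we argue as in \cite[Proposition 3.1]{OV}. By R1 we may replace $L$ by the period lattice of a generalized Weierstrass equation over $k(\fg)$ that has good reduction over $W$. Then (\ref{deftheta}) reads $\theta=\delta\prod_\rho(x-x(\rho))^{-1}$, where $x(\rho)\in W$. We have $\delta\in k(\fg)$ by \cite[Th\'eor\`eme 4]{Ro92}. Moreover $\delta^{12}=\Delta(L)^{\NN\fa-1}\cdot\Delta(L)/\Delta(\fa^{-1}L)$, and the last quotient is a unit outside $\fa$. Thus $\delta\in W^\times$. Both assertions follow, since a regular point does not reduce into $\bar E_L[\fa]$.

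For 2, note that multiplication by $\pi$ on the formal group is a series $\pi X+\cdots$ of finite Weierstrass degree greater than $1$. Its zeros form a non-zero $\OO$-submodule of $E_L[\fl]$, hence all of $E_L[\fl]$. By the preparation theorem, the non-zero ones are the roots of an Eisenstein polynomial of degree $q-1$.
\end{proof}

\section{Logarithmic derivatives of elliptic units}\label{logder}

Write a unit $u$ of $W'$ as $g(\varpi)$ with $g\in W[[X]]^\times$. The series $g$ is determined modulo $(\pi,X^{q-1})$. So for $1\leq j\leq q-2$ we may define
\[D_j(u):=\text{the coefficient of $X^{j-1}$ in }\bar g'/\bar g .\]
This is a homomorphism $W'^\times\to\Fl$. If $\iota$ is the automorphism of $W'/W$ sending $\varpi$ to $\zeta\varpi$, then
\begin{equation}\label{equivariance}
D_j(u^\iota)=\bar\zeta^{\,j}D_j(u).
\end{equation}
For $j=q-1$ we define a homomorphism on $W^\times$ only, by
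\[D_{q-1}(u):=\frac{1-u^\Phi u^{-q}}{\pi}\bmod\pi .\]

\begin{pr}\label{rational}
Let $L\in\RR$ and $v\in E_L[\fl]$. Assume either that $v\neq0$ and $1\leq j\leq q-2$, or that $v=0$ and $j=q-1$. Then there is a non-constant rational function $B$ on $\bar E_L$, of degree at most $j\,\NN\fa$ and with all its poles in $\bar E_L[\fa]$, such that
\[D_j\bigl(\theta(z+v,L)\bigr)=B(\bar z)\qquad\text{for every regular point }z.\]
\end{pr}

\begin{proof}
Let $v_0$ be a non-zero point of $E_L[\fl]$, equal to $v$ if $v\neq0$. By Lemma \ref{reduction}, $v_0=[a(\varpi)]$ for some $a\in XW[[X]]$ with $a'(0)\in W^\times$. For a regular point $z$, put
\[g(X):=\theta(z+[a(X)],L)\in W[[X]]^\times .\]
Let $Z$ be the generic point of $\bar E_L$. Define $B(Z)$ as the coefficient of $X^{j-1}$ in the logarithmic derivative of $\bar\theta(Z+[\bar a(X)])$ with respect to $X$. Then $B$ has no pole outside $\bar E_L[\fa]$, and $B(\bar z)$ is the coefficient of $X^{j-1}$ in $\bar g'/\bar g$. If $v\neq0$, this is the required formula.

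Suppose $v=0$, and let $b$ be the coefficient of $X^{q-2}$ in $g'/g$. The product of the $g(\zeta X)$ over $\zeta^{q-1}=1$ is a series in $X^{q-1}$. Its logarithmic derivative shows that it begins with $g(0)^{q-1}(1+bX^{q-1}+\cdots)$. By R3, R2 and Lemma \ref{reduction},
\[\theta(z,L)^\Phi=\theta(z,\fl^{-1}L)=g(0)\prod_{\zeta}g(\zeta\varpi)\equiv\theta(z,L)^q(1-\pi b)\pmod{\pi^2}.\]
So $D_{q-1}(\theta(z,L))=\bar b=B(\bar z)$.

It remains to study $B$ at a point $\rho\in\bar E_L[\fa]$. Let $m$ be the order of $\bar\theta$ at $\rho$, and write $Z=\rho+[T]$. Let $\tilde a(X)=cX+\cdots$, with $c\neq0$, be the parameter of $-[\bar a(X)]$. The parameter of $[T]+[\bar a(X)]$ is $T-\tilde a(X)$ times a unit of $\Fl[[T,X]]$. Hence, up to an element of $\Fl[[T,X]]$, our logarithmic derivative is
\[\frac{-m\,\tilde a'(X)}{T-\tilde a(X)}=-m\sum_{i\geq0}\tilde a'(X)\,\tilde a(X)^i\,T^{-i-1}.\]
Therefore $B\in-mc^jT^{-j}+T^{1-j}\Fl[[T]]$. So $B$ has a pole of order at most $j$ at $\rho$. The order is exactly $j$ when $\rho\neq0$, because then $m=-1$.
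\end{proof}

\section{An effective independence theorem}\label{independence}

Let $\fp\in S$ lie above $p\neq\ell$. For $L\in\RR$, the $\fp$-primary torsion of $\C/L$ is $k_\fp/L_\fp=\Q_p/\Z_p$. In this way we view $\Q_p/\Z_p$ as a subgroup of each $E_L$, and by reduction as a subgroup of each $\bar E_L$.

\begin{pr}\label{indep}
There is a constant $c_2$ with the following property. Let $m\geq1$ and $1\leq r\leq2\kappa h$. For $1\leq i\leq r$, let $L_i\in\RR$ and $t_i\in\Z_p^\times$, and let $f_i$ be a non-constant rational function on $\bar E_{L_i}$, of degree at most $D$ and with no pole in $p^{-m}\Z/\Z$. Assume that
\begin{enumerate}
\item $(t_i/t_j)^\kappa\equiv\br{L_iL_j^{-1}}\pmod{p^m}$ for all $i$ and $j$;
\item if $i\neq j$ and $L_i=L_j$, then $t_i/t_j$ is not congruent modulo $p^2$ to an element of $\mu_k$;
\item $\sum_if_i(t_iy)=0$ for all $y\in p^{-m}\Z/\Z$.
\end{enumerate}
Then $p^m\leq(2D)^{c_2}$.
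\end{pr}

\begin{proof}
Put $P:=p^m$. We suppose that $P^{1/r}>cD^\kappa$ for a sufficiently large constant $c$, and derive a contradiction.

The tuples $(\alpha_i)\in\OO^r$ for which all the $\alpha_i/t_i$ are congruent modulo $\fp^m$ form a lattice of index $P^{r-1}$. By Minkowski's theorem, it has a non-zero element with
\[\NN\alpha_i\ll P^{1-1/r}\qquad(1\leq i\leq r).\]
If one $\alpha_i$ were divisible by $\fp^m$, then all would be. They would then all vanish, since their norms are less than $P$. So the $\alpha_i$ are non-zero and have a common $\fp$-adic valuation $b<m$, and
\begin{equation}\label{ratio}
\alpha_i/\alpha_j\equiv t_i/t_j\pmod{p^{m-b}},\qquad p^{m-b}\gg P^{1/r}.
\end{equation}

Multiplication by $\alpha_i$ is an isogeny $\C/\OO\to\C/L_i$ of degree $\NN\fc_i$, where $\fc_i:=\alpha_iL_i^{-1}$. We also write $\alpha_i:\bar E_\OO\to\bar E_{L_i}$ for its reduction. By 3, the function $\sum f_i\circ\alpha_i$ vanishes at the $P$ points of $p^{-m}\Z/\Z$. Its polar divisor has degree $\ll DP^{1-1/r}$, hence less than $P$. Thus
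\begin{equation}\label{identity}
\sum_if_i\circ\alpha_i=0\qquad\text{on }\bar E_\OO .
\end{equation}
In particular $r\geq2$. Number the indices so that $\NN\fc_1$ is maximal, and let $\Pi_i$ be the polar divisor of $f_i$. By (\ref{identity}),
\begin{equation}\label{polar}
\alpha_1^*\Pi_1\leq\sum_{i\geq2}\min(\alpha_1^*\Pi_1,\alpha_i^*\Pi_i).
\end{equation}

We bound the right side in a way that allows for inseparable isogenies. For points $x$ and $x'$, the divisor $\min(\alpha_1^*(x),\alpha_i^*(x'))$ is either zero or a translate of the group scheme $\ker\alpha_1\cap\ker\alpha_i$. Multiplication by any element of $\fc_i$ factors through $\alpha_i$. So this group scheme is killed by the ideal $\fc_1+\fc_i$, which has a non-zero element of norm $\ll\NN(\fc_1+\fc_i)$. Its order is therefore $\ll\NN(\fc_1+\fc_i)$. The minimum of two effective divisors is subadditive in each of them, so (\ref{polar}) gives
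\[\NN\fc_1\cdot\deg\Pi_1\ll\deg\Pi_1\cdot D\cdot\max_{i\geq2}\NN(\fc_1+\fc_i).\]
Consequently, for some $i\geq2$, the integral ideals $\fd:=\fc_1(\fc_1+\fc_i)^{-1}$ and $\fd':=\fc_i(\fc_1+\fc_i)^{-1}$ have norm $\ll D$. They are prime to $\fp$, and
\begin{equation}\label{ideals}
(\alpha_1/\alpha_i)\OO=\fd\,\fd'^{-1}L_1L_i^{-1}.
\end{equation}

Apply $\br{\cdot}$ to (\ref{ideals}). By (\ref{ratio}) and hypothesis 1, we get $\br{\fd}\equiv\br{\fd'}$ modulo $\fp^{m-b}$. The integer $\br{\fd}-\br{\fd'}$ has norm $\ll D^\kappa$, hence less than $p^{m-b}$. So it is zero, and $\fd=\fd'$. Now (\ref{ideals}) shows that $L_1=L_i$ and $\alpha_1/\alpha_i\in\mu_k$. Since $m-b\geq2$ for $c$ large, (\ref{ratio}) contradicts hypothesis 2.
\end{proof}

\section{Elliptic units modulo $\ell$-th powers}\label{units}

Take the two smallest prime numbers that are prime to $6\ell p_1\cdots p_s$ and to the conductor of $K/k$. Let $\fa$ be a prime ideal above the first, and $\fe$ a prime ideal above the second. Their norms are $\ll1$, and $\mu_k$ injects into $(\OO/\fe)^\times$. For a character $\chi:\GG\to\Fl^\times$ we put
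\[\fm:=\fe\ff_\chi,\qquad G:=\Gal(k(\fm)/k),\qquad u:=\theta(1,\fm).\]
If the order of $\chi$ exceeds $h$, then $\ff_\chi\neq\OO$, so $u$ is a unit. For a finite extension $F$ of $k$, let $U_\fl(F):=(\OO_F\otimes_\OO\OO_\fl)^\times$ be the group of semi-local units above $\fl$.

\begin{pr}\label{nonzero}
There is a constant $c_3$ such that, if $\chi$ has order $d>\ell^{c_3}$, then $u$ is a unit and
\begin{equation}\label{resolvent}
\sum_{\sigma\in G}u^\sigma\otimes\chi(\sigma)^{-1}
\end{equation}
is a non-zero element of $U_\fl(k(\fm))\otimes\Fl$.
\end{pr}

\begin{proof}
We assume that $d>h$ and that (\ref{resolvent}) is zero, and we bound $d$ by a constant power of $\ell$.

\emph{Step 1: shortening the sum.} The Frobenius automorphism of $\Fl$ replaces $\chi$ by $\chi^\ell$ in (\ref{resolvent}). By (\ref{frob}), the sum therefore vanishes for every $\chi^{1+d_0b}$. Let $\tau\in G$, multiply by $\chi^{1+d_0b}(\tau)$, and sum over $b$ modulo $d/d_0$. As $\ell\nmid d$, we obtain
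\begin{equation}\label{short}
\sum_{\sigma\in H}u^{\sigma\tau}\otimes\chi(\sigma)^{-1}=0,\qquad H:=\{\sigma\in G:\chi(\sigma)^{d_0}=1\}.
\end{equation}
By Lemma \ref{char}, $|G|\leq h\,\NN\fm\ll d$. Hence
\begin{equation}\label{sizeH}
|H|=d_0|G|/d\ll\ell^e .
\end{equation}

Let $I\subset G$ be the inertia group of $\fl$. If $\fl\nmid\fm$, then $I=1$, and we put $j:=q-1$. If $\fl\mid\fm$, then $I=\Gal(k(\fm)/k(\fm\fl^{-1}))$ has order $q-1$ and is identified with the Galois group of $W'/W$. In that case $\chi$ is non-trivial on $I$, and we let $j\in\{1,\ldots,q-2\}$ be the integer such that $\chi(\iota)=\bar\zeta^{\,j}$, in the notation of (\ref{equivariance}). In both cases $I\subset H$, because $q-1$ divides $\ell^e-1$.

Let $H'\subset H$ be a set of representatives of $H/I$. Apply to (\ref{short}) the fixed embedding, followed by $D_j$. By (\ref{equivariance}), and since $\ell\nmid|I|$, we get
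\begin{equation}\label{short2}
\sum_{\sigma\in H'}\chi(\sigma)^{-1}D_j(u^{\sigma\tau})=0\qquad\text{for all }\tau\in G.
\end{equation}

\emph{Step 2: choice of a prime.} We have $d\leq h\,\NN\ff_\chi$. By Lemma \ref{char}, there is $\fp\in S$, above $p$ say, whose exponent $n$ in $\fm$ satisfies $p^n\gg d^{1/s}$. Put
\[a:=v_p(|H|),\qquad m:=n-a-v_p(\kappa)-1 .\]
By (\ref{sizeH}),
\begin{equation}\label{dversusm}
d^{1/s}\ll p^m\ell^e .
\end{equation}
If $m\leq0$ we are done. So assume $m\geq1$. Then $n\geq2$, and therefore $p\neq\ell$.

\emph{Step 3: the conjugates of $u$.} Write $\sigma\in G$ as $\sigma_\fb$, with $\fb$ integral and prime to $\fa\fm$. Choose $\gamma_\sigma\in k^\times$ such that $L_\sigma:=\gamma_\sigma\fm\fb^{-1}$ belongs to $\RR$. Let $z_\sigma$ be the class of $\gamma_\sigma$ in $\C/L_\sigma$. Its annihilator is $\fm$. For $x\in\OO$ prime to $\fa\fm$, R1 and R3 give
\begin{equation}\label{conjugates}
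u^{\sigma\sigma_{x\OO}}=\theta(xz_\sigma,L_\sigma).
\end{equation}
By the definition of the ray class group, if $L_{\sigma'}=L_\sigma$ and $z_{\sigma'}=xz_\sigma$, then $\sigma'=\sigma\sigma_{x\OO}$.

Put $t_\sigma:=p^n\gamma_\sigma\in\Z_p^\times$, so that the $\fp$-component of $z_\sigma$ is $t_\sigma/p^n$. By (\ref{bracket}), the map $\br{\cdot}$ induces a homomorphism from $G$ to the cyclic group $(1+2p\Z_p)/(1+p^n\Z_p)$. The image of $H$ is killed by $p^a$, so it is trivial modulo $p^{n-a}$. Since $\gamma_\sigma\OO=\fb L_\sigma\fm^{-1}$, it follows that
\begin{equation}\label{torsion}
(t_\sigma/t_{\sigma'})^\kappa\equiv\br{L_\sigma L_{\sigma'}^{-1}}\pmod{p^{n-a}}\qquad(\sigma,\sigma'\in H).
\end{equation}

Call $\sigma,\sigma'\in H'$ equivalent if $L_\sigma=L_{\sigma'}$ and $t_\sigma\equiv\zeta t_{\sigma'}$ modulo $p^m$ for some $\zeta\in\mu_k$. The congruence $t^\kappa\equiv1$ has at most $2\kappa$ solutions modulo $p^m$. So by (\ref{torsion}) there are $r\leq2\kappa h$ classes $H_1,\ldots,H_r$. We are free to multiply each $\gamma_\sigma$ by an element of $\mu_k$. We may thus assume that $t_\sigma$ modulo $p^m$ is constant on each class. Let $(L_i,t_i)$ be the pair $(L_\sigma,t_\sigma)$ for one $\sigma\in H_i$.

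These pairs satisfy hypothesis 1 of Proposition \ref{indep}, by (\ref{torsion}). They also satisfy hypothesis 2. Indeed, suppose that $L_i=L_{i'}$ and that $t:=t_i/(\zeta t_{i'})$ is congruent to $1$ modulo $p^2$. Then $v_p(t-1)=v_p(t^\kappa-1)-v_p(\kappa)\geq m$ by (\ref{torsion}), so $i=i'$.

\emph{Step 4: a relation between rational functions.} Write $z_\sigma=z'_\sigma+v_\sigma$, where $v_\sigma$ is killed by $\fl$ and the annihilator of $z'_\sigma$ is prime to $\fl$. Note that $v_\sigma=0$ exactly when $\fl\nmid\fm$. Let $B_\sigma$ be the function attached to $(L_\sigma,v_\sigma,j)$ by Proposition \ref{rational}, and put
\[f_i(Z):=\sum_{\sigma\in H_i}\chi(\sigma)^{-1}B_\sigma(\bar z'_\sigma+Z).\]

Given $y\in p^{-m}\Z/\Z$, choose $x\in\OO$ with $x\equiv1$ modulo $\fa\fm\fp^{-n}$ and $x\equiv1+p^ny$ modulo $\fp^n$. Then $xz_\sigma=z_\sigma+t_iy$ for $\sigma\in H_i$. The point $z'_\sigma+t_iy$ is regular, because its $\fe$-component is not zero. So $f_i$ has no pole in $p^{-m}\Z/\Z$. By (\ref{conjugates}), the relation (\ref{short2}) for $\tau=\sigma_{x\OO}$ becomes
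\[\sum_if_i(t_iy)=0 .\]

The points $z'_\sigma$, for $\sigma\in H_i$, are distinct. For if $z'_\sigma=z'_{\sigma'}$, then $z_\sigma$ and $z_{\sigma'}$ differ only in their $\fl$-components, so $\sigma'\in\sigma I$. The annihilators of these points are prime to $\fl\fa$. Hence the sets $\bar E_{L_i}[\fa]-\bar z'_\sigma$ are pairwise disjoint, and the poles of the terms of $f_i$ cannot cancel. Thus $f_i$ is non-constant. Its degree is at most $D:=|H|\,q\,\NN\fa\ll\ell^{e+2}$.

Proposition \ref{indep} now gives $p^m\leq(2D)^{c_2}$, and (\ref{dversusm}) bounds $d$ by a constant power of $\ell$.
\end{proof}

\section{From elliptic units to class groups}\label{classgroups}

\subsection{Proof of Theorem \ref{main}}

\begin{lm}\label{cyclic}
There is a constant $c_4$ such that a character $\chi:\GG\to\Fl^\times$ of order $d>\ell^{c_4}$ does not occur in $A(k_\chi)$. If $\ell$ splits in $k$, it does not occur in $X_\fl(k_\chi)$ either.
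\end{lm}

\begin{proof}
Put $F:=k_\chi$, $\Gamma:=\Gal(F/k)$ and $u_F:=\NN_{k(\fm)/F}(u)$. All the faithful characters $\chi'$ of $\Gamma$ have the same order and the same conductor. By Proposition \ref{nonzero}, for each of them the $\chi'$-component of $u_F$ is non-zero in $U_\fl(F)\otimes\Fl$, and hence in $\OO_F^\times\otimes\Fl$.

Let $R:=\Z_{(\ell)}$. As $\ell\nmid d$, the ring $R[\Gamma]$ is the product of the principal ideal domains $R[\zeta_f]$, for $f\mid d$. Let $\varepsilon_f$ be the corresponding idempotents. Let $\mu$ be the $\ell$-part of the group $\mu_F$ of roots of unity in $F$. The group $\Gamma$ acts on $\mu$ through a quotient of order dividing $\ell-1<d$, so $\varepsilon_d\mu=0$.

The module $\mathcal{E}:=(\OO_F^\times/\mu_F)\otimes R$ is torsion-free, and $\mathcal{E}\otimes\Q$ is the regular representation minus the trivial one. So $\mathcal{E}$ is generated over $R[\Gamma]$ by one unit $\eta$. Write $u_F=\eta^\beta$ in $\mathcal{E}$, with $\beta\in R[\Gamma]$. By what precedes, $\chi'(\beta)\neq0$ for every faithful $\chi'$. Thus
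\begin{equation}\label{betaunit}
\prod_{\xi\text{ of order }d}\xi(\beta)\in R^\times ,
\end{equation}
where $\xi$ denotes a complex character of $\Gamma$.

For a unit $x$ put $\mathcal{L}(\xi,x):=\sum_{\tau\in\Gamma}\xi(\tau)\log|x^\tau|^2$. Write $\sim$ for equality up to a factor in $R^\times$. Let $k\subset F'\subset F$. The units $\NN_{F/F'}(\eta)^{\tau-1}$, for $1\neq\tau\in\Gal(F'/k)$, form a basis of $(\OO_{F'}^\times/\mu_{F'})\otimes R$. By Dedekind's determinant formula, their regulator is $|\prod\mathcal{L}(\xi,\eta)|$, the product being over the non-trivial characters of $\Gal(F'/k)$. With the same range for $\xi$, the analytic class number formula gives
\[\prod_{\xi}\frac{L'(0,\xi)}{\mathcal{L}(\xi,\eta)}\sim\frac{h(F')\,w}{h\,|\mu_{F'}|}\sim\prod_{1<f\mid[F':k]}\frac{|\varepsilon_fA(F)|}{|\varepsilon_f\mu|}.\]
By M\"obius inversion over the fields $F'$,
\[\prod_{\xi\text{ of order }d}\frac{L'(0,\xi)}{\mathcal{L}(\xi,\eta)}\sim|\varepsilon_dA(F)| .\]
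On the other hand, for $\xi$ of order $d$, R4 gives
\[\xi^{-1}(\beta)\,\mathcal{L}(\xi,\eta)=\mathcal{L}(\xi,u_F)=-\bigl(\NN\fa-\xi(\sigma_\fa)^{-1}\bigr)\bigl(1-\xi(\sigma_\fe)\bigr)L'(0,\xi).\]
Multiplying over $\xi$, we find that $|\varepsilon_dA(F)|$ divides the product (\ref{betaunit}) in $R$. Hence $\varepsilon_dA(F)=0$.

Now suppose that $\ell$ splits in $k$. By class field theory and the vanishing just proved, the $\chi$-component of $X_\fl(F)\otimes\Fl$ is a quotient of that of $U_\fl(F)\otimes\Fl$, and $u_F$ maps to zero in it. Since $k_\fl=\Q_\ell$, the pro-$\ell$ part of $U_\fl(F)$ is free of rank one over $\Z_\ell[\Gamma]$ modulo its torsion. If $\chi$ occurred in the torsion, then $\chi^{\ell-1}$ would be trivial on the decomposition group of $\fl$. Lemma \ref{char} excludes this for $c_4>c_1+1$. So the $\chi$-component of $U_\fl(F)\otimes\Fl$ is a line, and $u_F$ spans it.
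\end{proof}

We now pass from $k_\chi$ to any field $F$ as in Theorem \ref{main}. Let $M$ be the maximal $\ell$-extension of $k$ in $F$. Let $T$ be the set of primes of $k$ that lie in $S$, divide $\ell$, or ramify in $K$. Then $M/k$ is unramified outside $T$. By Lemma \ref{char}, we may choose $C\geq c_4$ so that every character of order greater than $\ell^C$ is non-trivial on the decomposition group of each $\fq\in T$. Let $\chi$ be such a character, and let $V$ be the line $\Fl$ with Galois action $\chi$.

Suppose that $\chi$ occurs in $A(F)$. As $\ell\nmid[F:M]$, the space of everywhere unramified classes in $H^1(M,V)$ is then non-zero. The $\ell$-group $\Gal(M/k)$ fixes a non-zero element of this space. Since $H^0(M,V)=0$, this element is the restriction of a class $c\in H^1(k,V)$. The class $c$ is unramified outside $T$.

Let $\fq\in T$, and let $\mathfrak{Q}$ be a prime of $M$ above $\fq$. The order of $\chi$ is prime to $\ell$, so $\chi$ remains non-trivial on the absolute Galois group of $M_{\mathfrak{Q}}$. Hence $H^1(M_{\mathfrak{Q}},V)$ has no non-zero unramified class, and the map $H^1(k_\fq,V)\to H^1(M_{\mathfrak{Q}},V)$ is injective. So $c$ is trivial at $\fq$.

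Thus $c$ is a non-zero everywhere unramified class, and $\chi$ occurs in $A(k_\chi)$. This contradicts Lemma \ref{cyclic}. The same argument, with no condition imposed above $\fl$, applies to $X_\fl(F)$. Theorem \ref{main} is proved. \hfill$\square$

\medskip
Let $F_0$ be the compositum of the fields $k_\chi$, for the characters $\chi:\GG\to\Fl^\times$ of order at most $\ell^C$. By Lemma \ref{char}, it is a finite extension of $k$, of degree prime to $\ell$.

\begin{cor}\label{stable}
Let $F\subset K_\infty\tilde k$ be a finite extension of $F_0$, and let $M$ be the maximal $\ell$-extension of $k$ in $F$. Then the norm map $A(F)\to A(F_0M)$ is an isomorphism.
\end{cor}

\begin{proof}
The degree $[F:F_0M]$ is prime to $\ell$. So the norm is onto, and every character occurring in its kernel is non-trivial on $\Gal(F/F_0M)$. Such a character factors through $\GG$, because $K_\infty\tilde k/K_\infty$ is pro-$\ell$. Its order exceeds $\ell^C$ by the definition of $F_0$. By Theorem \ref{main}, the kernel is zero.
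\end{proof}

For instance, if $\ell\notin\{p_1,\ldots,p_s\}$, the unramified Iwasawa module of the cyclotomic $\Z_\ell$-extension of $K_N$ does not depend on $N$ once $K_N\supset F_0$. The same holds for the $\Z_\ell^2$-extension $K_N\tilde k$.

\subsection{Proofs of Theorems \ref{friedman} and \ref{classif}}

For $\ell=p_i$ we need the following result. \emph{If $F/k$ is finite abelian, then the Galois group of the maximal abelian pro-$p_i$ extension of $Fk_i$ unramified outside $\fp_i$ is finitely generated over $\Z_{p_i}$.} It is due to Gillard \cite{Gi} for $p_i\geq5$ (and to Schneps \cite{Sc} when also $h=1$), and to Oukhaba and Vigui\'e \cite[Theorem 1.2]{OV} for all $p_i$.

Let $n:=v_\ell(N)$. The fields $F_0K_N$ and $F_0K_{\ell^n}$ contain the same maximal $\ell$-extension of $k$. By Corollary \ref{stable},
\[A(F_0K_N)\simeq A(F_0K_{\ell^n}).\]
The group $A(K_N)$ is a direct summand of the left side. It is the whole of it when $N_0\mid N$, if $N_0$ is chosen with $F_0\subset K_{N_0}$.

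If $\ell$ is none of the $p_i$, then $n=0$ and Theorem \ref{friedman} follows. If $\ell=p_i$, the fields $F_0K_{\ell^n}$ are the layers of the $\Z_\ell$-extension $F_0Kk_i/F_0K$. Its $\mu$-invariant vanishes by the result just quoted. So the ranks of the groups $A(F_0K_{\ell^n})$ are bounded, and by Iwasawa's formula their orders are $\ell^{\lambda n+\nu}$ for large $n$. Multiplying $N_0$ by a power of $\ell$ completes the proof of Theorem \ref{friedman}.

We turn to Theorem \ref{classif}. Assume 2; we may suppose $\Sigma$ non-empty. Then $\Sigma$ is a set $S$ of the kind considered above, and $k_\Sigma$ is finite over $k_1\cdots k_s$. After enlarging $K$, we have $Kk_\Sigma=K_\infty$. If $F$ is a finite subextension, then $FK=K_N$ for some $N$. The cokernel of the norm $A(K_N)\to A(F)$ has order at most $[K:k]$. So 1 follows from Theorem \ref{friedman}.

For the converse we use Iwasawa's construction \cite{Iw}. Suppose that $\Sigma$ contains all the primes above $p$. Then $k_\Sigma$ contains the layers $k_n^-$ of the anticyclotomic $\Z_p$-extension. Let $\ell\neq p$ be an odd prime unramified in $k$. Choose two primes $r_1,r_2\neq p$ that are inert in $k$ and congruent to $1$ modulo $\ell$. Let $K$ be the compositum of $k$ with a cyclic field of degree $\ell$ and conductor $r_1r_2$. The ideals $r_1\OO$ and $r_2\OO$ split completely in $k_n^-$, so $2p^n$ primes ramify in $Kk_n^-/k_n^-$. The unit group of $k_n^-$ has $\ell$-rank at most $p^n$. By genus theory, $A(Kk_n^-)$ has rank at least $2p^n-1-p^n$, which is unbounded. \hfill$\square$

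\subsection{Proof of Theorem \ref{count}}

It suffices to count the primes $\ell$ with $\sqrt X<\ell\leq X$. We take $X$ so large that none of them divides $h[K:k]p_1\cdots p_s$. Suppose that such an $\ell$ divides some $h(K_N)$. Then a non-trivial character $\chi$ occurs in $A(K_N)$, and hence in $A(k_\chi)$. By Theorem \ref{main}, its order $d$ is at most $X^C$. The conjugates $\chi^{\ell^i}$ occur as well, and by (\ref{frob}) there are at least $d/d_0$ of them. Thus
\begin{equation}\label{divides}
\ell^{\,d/d_0}\ \text{ divides }\ h(k_\chi).
\end{equation}
Put $Y:=\sqrt X/\log X$. We distinguish two cases, according to the size of $d_0$.

\emph{The primes with $d_0\leq Y$.} Let $\mathcal{D}$ be the absolute value of the discriminant of $k_\chi$. Lemma \ref{char} and the conductor-discriminant formula give $\log\mathcal{D}\ll d\log X$. Every ideal class of $k_\chi$ contains an ideal of norm at most $\sqrt{\mathcal{D}}$, so $h(k_\chi)\leq\mathcal{D}\,\zeta(2)^{2d}$. Hence
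\[\log h(k_\chi)\ll d\log X .\]
By (\ref{divides}), each of our primes contributes at least $(d/2Y)\log X$ to this logarithm. So a given field $k_\chi$ accounts for $\ll Y$ of them. By Lemma \ref{char}, there are $\ll(\log X)^s$ fields $k_\chi$ of degree at most $X^C$. This case gives $\ll\sqrt X(\log X)^{s-1}$ primes.

\emph{The primes with $d_0>Y$.} The prime factors of $d_0$ are bounded, so $d_0$ has a divisor $d_1$ with $Y<d_1\ll Y$. By Lemma \ref{char}, there are $\ll(\log X)^{s-1}$ possibilities for $d_1$. The congruence $\ell^e\equiv1$ confines $\ell$ to $\ll1$ classes modulo $d_1$. By the Brun--Titchmarsh inequality, each class contains $\ll X/(Y\log X)=\sqrt X$ primes up to $X$. This case also gives $\ll\sqrt X(\log X)^{s-1}$ primes, and Theorem \ref{count} is proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{An} B. Angl\`es, \emph{On the $p$-adic Leopoldt transform of a power series}, Acta Arith. \textbf{134} (2008), 349--367.

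\bibitem{CW} J. Coates and A. Wiles, \emph{On the conjecture of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{39} (1977), 223--251.

\bibitem{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Mathematics, vol. 3, Academic Press, 1987.

\bibitem{Fr} E. Friedman, \emph{Ideal class groups in basic $\Z_{p_1}\times\cdots\times\Z_{p_s}$-extensions of abelian number fields}, Invent. Math. \textbf{65} (1982), 425--440.

\bibitem{Gi} R. Gillard, \emph{Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. Reine Angew. Math. \textbf{358} (1985), 76--91.

\bibitem{Ho} K. Horie, \emph{Ideal class groups of Iwasawa-theoretical abelian extensions over the rational field}, J. London Math. Soc. (2) \textbf{66} (2002), 257--275.

\bibitem{Iw} K. Iwasawa, \emph{On the $\mu$-invariants of $\Z_\ell$-extensions}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973, 1--11.

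\bibitem{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{KL} D. Kundu and A. Lei, \emph{Growth of $p$-parts of ideal class groups and fine Selmer groups in $\Z_q$-extensions with $p\neq q$}, Acta Arith. \textbf{207} (2023).

\bibitem{La} J. Lamplugh, \emph{An analogue of the Washington--Sinnott theorem for elliptic curves with complex multiplication I}, J. London Math. Soc. (2) \textbf{91} (2015), 609--642.

\bibitem{OV} H. Oukhaba and S. Vigui\'e, \emph{On the $\mu$-invariant of Katz $p$-adic $L$ functions attached to imaginary quadratic fields and applications}, arXiv preprint, 2013.

\bibitem{Ro90} G. Robert, \emph{Concernant la relation de distribution satisfaite par la fonction $\varphi$ associ\'ee \`a un r\'eseau complexe}, Invent. Math. \textbf{100} (1990), 231--257.

\bibitem{Ro92} G. Robert, \emph{La racine $12$-i\`eme canonique $\Delta(L)^{[\underline{L}:L]}/\Delta(\underline{L})$}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1989--90, Progr. Math., vol. 102, Birkh\"auser, 1992, 209--232.

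\bibitem{Sc} L. Schneps, \emph{On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication}, J. Number Theory \textbf{25} (1987), 20--33.

\bibitem{Si84} W. Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984), 273--282.

\bibitem{Si87} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque \textbf{147--148} (1987), 209--224.

\bibitem{Ta} T. Tanaka, \emph{Remarks on non-vanishing modulo $p$ of Hecke $L$-values for imaginary quadratic fields}, arXiv:2611.39345 (2026).

\bibitem{Wa} L. C. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. \textbf{49} (1978), 87--97.

\end{thebibliography}
\end{document}
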